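\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\F{{\cal F}}
\def\H{{\cal H}}
\def\I{{\cal I}}
\def\Ad{{\rm Ad}\,}
\def\su2{{{\rm SU}(2)}}
\def\so3{{{\rm SO}(3)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Conjugacy Classes and the Infinite Dimension of Virasoro Sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Carpi's theorem that the sectors of the $c=1$
Virasoro net with lowest weight $h\geq 0$, $h\neq j^2$,
$j\in\frac12\ZZ$, have infinite statistical dimension. It uses neither the
Kac determinant nor any character formula. The theorem is reduced to the fact
that a nontrivial rotation has infinitely many conjugates in $\so3$.
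\end{abstract}

\section{Introduction}

Doplicher, Haag and Roberts \cite{DHR} attached a statistical dimension to
each superselection sector, and Longo \cite{Lo} identified its square with a
Jones index. For nets on the circle this number can be infinite, as
Fredenhagen showed by examples \cite{Fre}. Rehren \cite{Reh} argued that this
should be the typical case for Virasoro nets with $c\geq1$, and Carpi
\cite{Car03} proved it for $c=1$ and all lowest weights $h\neq j^2$,
$j\in\frac12\ZZ$.

The proof in \cite{Car03} combines a formula for the dimension of a restricted
representation with two facts about the ${\rm U}(1)$ current: its generic Fock
modules are irreducible under the Virasoro algebra, and its vacuum module has
infinitely many summands. Both facts are read off from the characters of the
irreducible $c=1$ modules, generic and degenerate. The weight of the argument
thus lies in the Kac determinant formula and the structure theory of Verma
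modules.

In this note we prove the same statement (Theorem \ref{main}) without these
ingredients. All we need to know about the representation $\pi_h$ is that it
occurs in a Fock representation, which is how it is constructed. The
Pimsner--Popa inequality shows that a sector of dimension $d$ can only come
from a twist with at most $d^2$ conjugates (Proposition \ref{count}). For
$\pi_h$ the twist is the rotation by $4\pi\sqrt h$, which is trivial exactly
when $h=j^2$. To have rotations available we replace the ${\rm U}(1)$ current
net by the $\su2$ net at level one, but we use nothing about its sectors or
branching rules. The argument also gives information for $c\geq2$
(Remark \ref{higher}).

The setting is borrowed from earlier work. The relation of the $c=1$ Virasoro
net to $\so3$ is the subject of \cite{Reh}, and Gaberdiel and Suchanek
\cite{GS} interpreted its continuum representations as twisted sectors of an
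$\so3$ orbifold. The notion of $g$-localization is M\"uger's \cite{Mu}. For
finite groups the link between dimensions and conjugacy classes is part of
orbifold theory \cite{Mu,MS}. Solitons defined by discontinuous loops are
studied in \cite{Pan}, and scaling limits like ours are a standard device,
applied to conditional expectations by Xu \cite{Xu}. Our contribution is the
direct bound of Proposition \ref{count}, for an arbitrary group, and its
application.

\section{Nets, sectors and their Virasoro subsystems}

Let $\I$ be the set of nonempty, nondense open intervals of $S^1$, and write
$I^c$ for the interior of the complement of $I$. Let $\F$ be a diffeomorphism
covariant conformal net on a separable Hilbert space $\H$, with M\"obius
representation $U$, vacuum vector $\Omega$ and vacuum state $\omega$; see
\cite[Sect.~2]{Car04} for the definitions. The local algebras $\F(I)$ are
factors for which $\Omega$ is cyclic and separating (Reeh--Schlieder property).

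The {\it Virasoro subsystem} $\B\subset\F$ is obtained by letting $\B(I)$ be
generated by the unitaries $e^{iT(\xi)}$, where $T$ is the energy-momentum
tensor and $\xi$ is a real vector field supported in $I$. We fix a group $G$
of unitaries on $\H$ which fix $\Omega$, normalize each $\F(I)$, and commute
with $U$ and $\B$.

A {\it representation} $\pi$ of $\B$ is a family of normal representations
$\pi_I$ of the factors $\B(I)$ on one Hilbert space, compatible with
inclusions. If $\pi$ is covariant, its {\it statistical dimension} is given by
the minimal index
\[
d(\pi)^2=[\pi_{I^c}(\B(I^c))':\pi_I(\B(I))],
\]
which does not depend on $I$. We use four standard facts.

\begin{itemize}
\item[(i)] {\it Pimsner--Popa inequality} \cite{PP,Lo}. If an inclusion of
factors $N\subset M$ has minimal index $d^2<\infty$, there is a normal
conditional expectation $\varepsilon:M\to N$ with $m\leq d^2\varepsilon(m)$
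for all $m\geq0$.

\item[(ii)] {\it Clustering.} Let $\Lambda$ be the dilation group of some
interval and $\delta_t=\Ad U(\Lambda(t))$. If $\Lambda(t)I\subset I$ for
$t\geq0$ and $x\in\F(I)$, then $\delta_t(x)\to\omega(x)1$ $\sigma$-weakly as
$t\to\infty$. Indeed $U(\Lambda(t))$ tends weakly to the projection onto
$\Omega$ \cite[App.~B]{GL}, and $\Omega$ is separating for $\F(I)$.

\item[(iii)] {\it Dilations are locally inner.} If $\Lambda$ is the dilation
group of $I$ and $\overline I\subset J$, there are unitaries $u_t\in\B(J)$ with
$\Ad u_t=\delta_t$ on $\F(I)$. Take $u_t=e^{itT(\xi)}$, with $\xi$ supported
in $J$ and equal on $I$ to the generator of $\Lambda$.

\item[(iv)] {\it The vacuum expectation.} The closure of $\B(I)\Omega$ does
not depend on $I$; let $e$ project onto it. By the Bisognano--Wichmann property
\cite{FrG} and Takesaki's theorem \cite{Tak}, the formula
$E(x)\Omega=ex\Omega$ defines compatible, $\omega$-preserving conditional
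expectations $E:\F(I)\to\B(I)$. For $k\in G$ we have $ek=e$, and hence
$E\circ\Ad k=E$.
\end{itemize}

\section{Restricting twisted automorphisms}

Identify $S^1\setminus\{-1\}$ with $\RR$ through
$e^{i\theta}\mapsto\tan(\theta/2)$. Let $\I_0$ be the set of bounded
intervals and $\F_0$ the $C^*$-algebra generated by the $\F(I)$, $I\in\I_0$.

For $g\in G$, we call an automorphism $\beta$ of $\F_0$ {\it $g$-localized} if
it preserves each $\F(I)$, $I\in\I_0$, and there is $R>0$ such that on $\F(I)$
\[
\beta={\rm id}\quad\mbox{if } I\subset(-\infty,-R),\qquad
\beta=\Ad g\quad\mbox{if } I\subset(R,\infty).
\]
We regard $\beta$ as a representation of $\F_0$ on $\H$. We say that $\beta$
{\it contains} a representation $\pi$ of $\B$ if $\pi$ is a subrepresentation
of some representation $\sigma$ of $\B$ on $\H$ with
\[
\sigma_I(\B(I))\subset\F(I)\quad(I\in\I),\qquad
\sigma_I=\beta|_{\B(I)}\quad(I\in\I_0).
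\]

\begin{lemma}\label{disjoint}
If $\beta$ is $g$-localized, $\beta'$ is $g'$-localized and $g\neq g'$, then
$\beta$ and $\beta'$ are disjoint.
\end{lemma}

\begin{proof}
Choose $R$ valid for both, and let $x\in\F((-3R,-2R))$ and
$y\in\F((2R,3R))$. For the dilations $s\mapsto e^ts$, $t\geq0$, we have
\[
\beta(\delta_t(xy))=\delta_t(xgyg^*)\longrightarrow\omega(xgyg^*)1,
\]
by (ii) applied to the interval $\{|s|>R\}\cup\{\infty\}$. The same holds for
$\beta'$ and $g'$. A nonzero intertwiner would therefore force
$(x^*\Omega,gy\Omega)=(x^*\Omega,g'y\Omega)$ for all such $x,y$, and then
$g=g'$ by the Reeh--Schlieder property.
\end{proof}

\begin{lemma}\label{dominate}
Let $\beta$ contain a covariant representation $\pi$ with $d=d(\pi)<\infty$.
Let $P$ project onto the space of $\pi$ and put $\Phi(x)=P\beta(x)|_{P\H}$. Then
\[
\Phi(x)\leq d^2\,\pi_I(E(x))\qquad\mbox{for }0\leq x\in\F(I),\ I\in\I_0.
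\]
\end{lemma}

\begin{proof}
By locality, $\Phi$ maps $\F(I)$ into $\pi_{I^c}(\B(I^c))'$. Let $\varepsilon$
be the expectation of this algebra onto $\pi_I(\B(I))$ given by (i). Then
$\Psi=\pi_I^{-1}\circ\varepsilon\circ\Phi:\F(I)\to\B(I)$ is normal, positive,
unital and $\B(I)$-linear, and $\Phi(x)\leq d^2\pi_I(\Psi(x))$ for $x\geq0$.

We now use the dilations $\delta_t$ of $I$ to replace $\Psi$ by $E$. Take
$u_t$ as in (iii), with $J\in\I_0$. Since $\beta(u_t)$ commutes with $P$,
\[
\Phi(x)=\pi_J(u_t)^*\,\Phi(\delta_t(x))\,\pi_J(u_t)\leq d^2\pi_I(x_t),
\qquad x_t:=\delta_{-t}\Psi\delta_t(x).
\]
For $b\in\B(I)$, (ii) gives
\[
\omega(bx_t)=\omega\big(\Psi(\delta_t(bx))\big)\longrightarrow
\omega(bx)=\omega(bE(x)).
\]
As the $x_t$ are bounded in $\B(I)$ and $\omega$ is faithful there,
$x_t\to E(x)$ $\sigma$-weakly. The claim follows because $\pi_I$ is normal.
\end{proof}

\begin{proposition}\label{count}
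If a $g$-localized automorphism $\beta$ contains a covariant representation
$\pi$ of $\B$ with $d=d(\pi)<\infty$, then $g$ has at most $d^2$ conjugates
in $G$.
\end{proposition}

\begin{proof}
Fix a unit vector $v\in P\H$ and define states of $\F_0$ by
\[
\psi(x)=(v,\beta(x)v),\qquad\varphi(x)=(v,\pi_I(E(x))v),\qquad
x\in\F(I),\ I\in\I_0.
\]
Lemma \ref{dominate} gives $\psi\leq d^2\varphi$, and $\varphi$ is
$G$-invariant by (iv). Hence $\psi\circ\Ad k\leq d^2\varphi$ for all $k\in G$.
Moreover, $\psi\circ\Ad k$ is a vector state of $\Ad k^*\circ\beta\circ\Ad k$,
which is $k^*gk$-localized.

Let $k_1,\dots,k_n$ give distinct conjugates of $g$. By Lemma \ref{disjoint},
the corresponding representations have mutually orthogonal central supports
$p_1,\dots,p_n$ in $\F_0^{**}$. Thus
\[
n=\sum_i(\psi\circ\Ad k_i)(p_i)\leq d^2\sum_i\varphi(p_i)\leq d^2.\qedhere
\]
\end{proof}

\section{The continuum sectors at $c=1$}

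From now on $\F$ is the net generated by the vacuum representation of the loop
group of $\su2$ at level one \cite{PS,FrG}. It is diffeomorphism covariant, and
$T$ is the Sugawara tensor \cite{GW}. The central charge is $1$, so $\B$ is the
$c=1$ Virasoro net. The constant loops act faithfully as $G=\so3$ and commute
with $T$.

Let $J(z)=\sum_nJ_nz^{-n-1}$ be the current of the diagonal subgroup,
normalized by $[J_m,J_n]=m\delta_{m+n,0}$. For real $u\in C^\infty(S^1)$, the
Weyl operator $W(u)=e^{iJ(u)}$ represents the loop
${\rm diag}(e^{iu/\sqrt2},e^{-iu/\sqrt2})$. Consequently $\Ad W(u)$ preserves
each $\F(I)$, and its action there depends only on $u|_I$. For a constant $s$,
the operator $W(s)\in G$ is a rotation by the angle $\sqrt2\,s$.

The Weyl operators generate the ${\rm U}(1)$ current subsystem $\A\subset\F$,
with vacuum space $\H_\A\subset\H$, and they satisfy
\begin{equation}\label{weyl}
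W(u)W(w)W(u)^*=\exp\Big(i\int u'w\,\frac{d\theta}{2\pi}\Big)W(w).
\end{equation}
We have $T=\frac12:\!J^2\!:$, since the difference of the two sides is an
energy-momentum tensor of central charge $1-1=0$ \cite{GKO}. Thus
$\B\subset\A$.

Finally we recall the construction of the covariant irreducible representation
$\pi_h$ of $\B$ with lowest weight $h\geq0$ \cite{BMT,BSM}. Put $q=\sqrt{2h}$.
The formula
\[
\alpha_q(W(w))=\exp\Big(iq\int w\,\frac{d\theta}{2\pi}\Big)W(w)
\]
defines a representation of $\A$ on $\H_\A$. It replaces $L_n$ by
$L_n+qJ_n+h\delta_{n,0}$. For these operators $\Omega$ is a lowest weight
vector of weight $h$, and the subrepresentation of $\alpha_q|_\B$ that it
generates is $\pi_h$.

\begin{lemma}\label{twist}
For every $h\geq0$, the representation $\pi_h$ is contained in a $g$-localized
automorphism, where $g$ is a rotation by the angle $4\pi\sqrt h$.
\end{lemma}

\begin{proof}
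Choose a smooth $f:\RR\to\RR$ with $f(\theta+2\pi)=f(\theta)+2\pi q$ and $f=0$
near $-\pi$, so that $f=2\pi q$ near $\pi$. Given $I\in\I$ and a lift of $I$ to
the $\theta$-axis, take a smooth periodic $f_I$ equal to $f$ on that lift. The
automorphism $\Ad W(f_I)$ of $\F(I)$ depends only on the lift.

The lifts inside $(-\pi,\pi)$ of the intervals in $\I_0$ define a
$g$-localized automorphism $\beta$, with $g=W(2\pi q)$. This is a rotation by
$2\pi\sqrt2\,q=4\pi\sqrt h$. A change of lift adds a constant to $f_I$ on $I$,
and $G$ commutes with $\B$. Hence $\sigma_I=\Ad W(f_I)|_{\B(I)}$ is independent
of the lift and defines a representation $\sigma$ as in Section 3.

The function $u(\theta)=f(\theta)-q\theta$ is periodic, and $(f_I-u)'=q$ on
$I$. By (\ref{weyl}), $\Ad W(u)^*\circ\sigma$ restricts on $\H_\A$ to
$\alpha_q|_\B$. So $\pi_h$ is, up to unitary equivalence, a subrepresentation
of $\sigma$.
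\end{proof}

\begin{theorem}\label{main}
Let $h\geq0$ with $h\neq j^2$ for all $j\in\frac12\ZZ$. Then the
representation $\pi_h$ of the $c=1$ Virasoro net has infinite statistical
dimension.
\end{theorem}

\begin{proof}
The hypothesis says that $4\pi\sqrt h\notin2\pi\ZZ$. The rotation $g$ of Lemma
\ref{twist} is therefore nontrivial, and varying its axis gives infinitely many
conjugates. By Proposition \ref{count}, $d(\pi_h)=\infty$.
\end{proof}

\begin{remark}\label{higher}{\rm
Let $c\geq2$ and let $\pi^c_h$ be the representation of lowest weight $h$ of
the Virasoro net with central charge $c$. It is contained in the restriction of
$\pi_h\otimes\pi_0^{c-1}$ to the diagonal Virasoro subsystem
\cite[Sect.~2.4]{Car04}. Tensoring $\F$ with the Virasoro net of central charge
$c-1$, and $\beta$ with the identity, we get $d(\pi^c_h)=\infty$ for all
$h\neq j^2$. For $c\geq3$ we can instead tensor two copies of $\F$ with the
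Virasoro net of central charge $c-2$. Writing $h=h_1+h_2$ with $h_1,h_2\geq 0$
and $h_1\neq j^2$, we then cover every $h>0$. For $2\leq c<3$, the remaining
values $h=j^2>0$ lie in the range $h\geq(c-1)/24$, where infinite dimension is
proved in \cite{Car04}. So $d(\pi^c_h)=\infty$ for all $c\geq2$ and $h>0$, as
predicted in \cite{Reh}.}
\end{remark}

\end{document}
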